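\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\tv}{\mathrm{tv}}

\begin{document}

\title{On the stability and the uniform particle approximation\\ of detectable nonlinear filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalman-type filters can follow an unstable signal indefinitely, but for nonlinear models they do not compute the optimal filter. Particle filters do compute it, but their known time-uniform error bounds require restrictive mixing or contraction conditions. We show that both properties are obtained by adding a single particle to the bootstrap filter. This particle is placed at the forecast of a Kalman-type observer, or of any other estimator that tracks the signal.

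We consider nonlinear models on Euclidean spaces with Lipschitz coefficients, Gaussian-type noises and discrete observation times. The only structural assumption is detectability, so the signal may be unstable and partially observed. Our first theorem states that the optimal filter forgets its initial law exponentially fast. The second states that the $N$-particle error is of order $N^{-1/2}$ uniformly in time. Neither the noise nor the nonlinearity is assumed to be small.

The extra particle cannot be removed, even for stable signals. We construct a geometrically ergodic model for which the classical bootstrap filter does not converge uniformly in time. We also prove the uniform rate $N^{-1/2}$ for the classical filter when the signal is stable and the sensor is isotropic or bounded.
\end{abstract}

\section{Introduction}

\subsection{Ensemble Kalman filters and particle filters}

A filter runs for as long as observations arrive, so its error bounds should not grow with time. Del Moral and Tugaut \cite{DT} obtained such bounds for the Ensemble Kalman filter (EnKF) in continuous time. For a linear-Gaussian model with a stable drift and an isotropic sensor, they showed that the $N$-particle error is $O(N^{-1/2})$ uniformly in time. They regard stability of the signal as indispensable for any particle method, and they list nonlinear models and discrete time among the main open directions.

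The linear theory has since been extended to several classes of unstable signals \cite{BD,DNR,CSW}. For nonlinear models the limit of the EnKF is not the optimal filter \cite{LMT}, although the two are close when the model is nearly linear \cite{CMSV}. This leaves the following question.

\begin{quote}
Can a particle system approximate the \emph{optimal} filter of a nonlinear, unstable and partially observed signal at the Monte Carlo rate, uniformly in time?
\end{quote}

The natural candidate is the bootstrap particle filter \cite{GSS}. It converges uniformly in time under mixing conditions that essentially require a compact state space \cite{DG,DM}. Less is known without them.
\begin{itemize}
\item Truncation methods cover some noncompact models, with a slower rate or with no rate \cite{LO,OR,HC}.
\item For ergodic signals, van Handel \cite{vH} proved uniform consistency in time average, without a rate, provided the particle system is tight.
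\item Whiteley \cite{Wh} and Douc, Moulines and Olsson \cite{DMO} control the asymptotic variance over time. In those bounds $N$ tends to infinity first.
\item Caffarel, Del Moral and de Montella \cite{CDM} obtain uniform finite-$N$ bounds for contractive linear-Gaussian models with a fixed potential.
\end{itemize}
For unstable linear signals the bootstrap filter loses the signal altogether \cite{BD}.

The stability of the optimal filter is itself an obstacle. The available forgetting rates for nonlinear models rely on recurrence of the signal \cite{KV,DFMP} or on observations that locate the whole state \cite{DGLM}. Under detectability, the natural condition of Kalman's theory, stability was known for finite state spaces and for linear models. See the recent discussions in \cite{HPS,NP}.

In this article we answer the question positively. We prove that detectability implies exponential stability of the nonlinear filter. We then add one particle, called the \emph{anchor}, to the bootstrap filter, and prove the time-uniform rate $N^{-1/2}$ under the same condition. The anchor can be a constant-gain Kalman observer or, for fully observed signals, an inflated EnKF. For a stable signal it can simply be the origin. Finally, we show that without the anchor uniform convergence can fail even for a geometrically ergodic signal. To the best of our knowledge these three results are new.

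Several ingredients come from earlier work. Keeping one prescribed particle is the mechanism of conditional sequential Monte Carlo \cite{ADH}, where the prescribed path is a previous posterior sample. Inserting or moving a few particles to help a filter recover is done in \cite{LV,AM}. Our detectability condition is a weak form of incremental input/output-to-state stability \cite{SW}. Our Lyapunov function is built from a discounted version of Mortensen's minimum-energy cost \cite{Mo}, as used in moving horizon estimation \cite{KM}. Pairs of Lyapunov functions are a standard tool for nonconservative semigroups \cite{BCGM}, and the anchor allows us to use this tool with finitely many particles. Our stability proof counts close encounters of two paths, as in \cite{KV,DFMP}, and exchanges two replicas, in the spirit of \cite{vdB}.

\subsection{Organization of the article}

Section~\ref{sec-models} describes the models, Section~\ref{sec-results} states the theorems, and Section~\ref{sec-examples} gives examples of detectable models and of anchors.

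The main proof has three steps. Section~\ref{sec-moments} shows that the anchored particle cloud stays near the signal. Section~\ref{sec-well} treats the case where the signal is drawn from the same law as the particles, over time windows whose length is a small power of $N$. Section~\ref{sec-proof} reduces the general case to this one. Whenever the cloud is near the signal, the conditional law of the future is dominated by a multiple of such a well-specified law.

Section~\ref{sec-classical} concerns the filter without an anchor. Section~\ref{sec-conclusion} lists some open problems.

\subsection{Some basic notation and preliminary results}

We write $|\cdot|$ for the Euclidean norm, $\mu(\varphi)=\int\varphi\,d\mu$, and $\|\mu-\nu\|_{\tv}=\sup_A|\mu(A)-\nu(A)|$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on time or on the number of particles.

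\begin{defi}
A sequence $(U_n)_{n\ge0}$ of nonnegative random variables is \emph{tame} if there are $s,C>0$ such that
$$\EE\exp\Big(s\sum_{n\in I}U_n\Big)\le e^{C|I|}$$
for every finite interval $I$ of integers. If the sequence depends on $N$, the constants must not.
\end{defi}

\begin{lem}\label{lem-tame}
\begin{enumerate}
\item[(i)] A nonnegative sequence bounded by a linear combination of tame sequences is tame.
\item[(ii)] If $U_n\ge0$ is $\Ga_{n+1}$-measurable and $\EE(e^{sU_n}\,|\,\Ga_n)\le C$ for a filtration $(\Ga_n)$, then $(U_n)$ is tame.
\item[(iii)] If $0\le U_{n+1}\le aU_n+\chi_n$, where $0\le a<1$, $(\chi_n)$ is tame and $\EE e^{sU_0}\le C$, then $(U_n)$ is tame.
\item[(iv)] A tame sequence has uniformly bounded moments of each order, and there is $R$ such that $\PP(\sum_{n\in I}U_n\ge R|I|)\le e^{-|I|}$ for all $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (i), (ii) and (iv) follow from H\"older's inequality, successive conditioning and Markov's inequality, respectively. For (iii), let $k=\min I$. Then
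$$(1-a)\sum_{n\in I}U_n\le U_k+\sum_{n\in I}\chi_n,\qquad U_k\le U_0+\sum_{j<k}a^{k-1-j}\chi_j .$$
By convexity of the exponential, $U_k$ has an exponential moment bounded uniformly in $k$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{Description of the models}\label{sec-models}

\subsection{The nonlinear filter}

The signal $(X_n)_{n\ge0}$ is a Markov chain in $\RR^{r_1}$ with initial law $\eta_0$ and transition density $q(x,x')$. Given the signal, the observations $Y_n\in\RR^{r_2}$ are independent with densities $g(X_n,\cdot)$. We make the following regularity assumption.

\medskip
\noindent{\bf (R)} There are measurable maps $f,h$ and a constant $\kappa\ge1$ such that $\eta_0(e^{|\cdot|^2/\kappa})\le\kappa$ and
\begin{gather*}
\kappa^{-1}e^{-\kappa|x'-f(x)|^2}\le q(x,x')\le\kappa\, e^{-|x'-f(x)|^2/\kappa},\\
\kappa^{-1}e^{-\kappa|y-h(x)|^2}\le g(x,y)\le\kappa\, e^{-|y-h(x)|^2/\kappa},\\
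|f(x)-f(x')|+|h(x)-h(x')|\le\kappa\,(1+|x-x'|).
\end{gather*}

We define the noises $W_n,V_n$ by
$$X_{n+1}=f(X_n)+W_n,\qquad Y_n=h(X_n)+V_n .$$
By Lemma~\ref{lem-tame}(ii), the sequences $|W_n|^2$ and $|V_n|^2$ are tame. The basic example has nondegenerate Gaussian noises and Lipschitz maps $f,h$. Condition (R) also covers diffusions observed at discrete times, if the coefficients are Lipschitz and the diffusion matrix is bounded and uniformly elliptic. In that case $f$ is the flow of the drift, and the bounds on $q$ are those of \cite{DeMe}.

The predictor and the optimal filter are
$$\eta_n=\Law(X_n\,|\,Y_0,\dots,Y_{n-1}),\qquad \pi_n=\Law(X_n\,|\,Y_0,\dots,Y_n).$$
With $g_n=g(\cdot,Y_n)$, they satisfy $\pi_n(\varphi)=\eta_n(g_n\varphi)/\eta_n(g_n)$ and $\eta_{n+1}=\pi_nq$. We denote by $\pi^\mu_n$ the result of this recursion when $\eta_0$ is replaced by a law $\mu$. We always assume $\mu(e^{|\cdot|^2/\kappa})\le\kappa$. Since $\kappa$ may be enlarged, every sub-Gaussian law is allowed, including point masses.

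\subsection{Detectability and observers}

For a sequence $(x_k)$ in $\RR^{r_1}$ we write $w_k=x_{k+1}-f(x_k)$. Detectability means that two trajectories with small disturbances and close outputs end up close to each other.

\medskip
\noindent{\bf (D)} There are $\theta\in(0,1)$ and $M<\infty$ such that, for all $n$ and all sequences $(x_k),(x'_k)$,
$$|x_n-x'_n|\le M\Big[1+\theta^n(|x_0|+|x'_0|)+\sum_{k<n}\theta^{n-1-k}\big(|w_k|+|w'_k|+|h(x_k)-h(x'_k)|\big)\Big].$$

An \emph{observer} is a sequence of measurable maps $z_n=z_n(y_0,\dots,y_{n-1})$ such that, for some $\theta\in(0,1)$ and $C$, and for all sequences $(x_k),(y_k)$,
\begin{equation}\label{observer}
|x_n-z_n|\le C\Big[1+\theta^n|x_0|+\sum_{k<n}\theta^{n-1-k}\big(|w_k|+|y_k-h(x_k)|\big)\Big].
\end{equation}
If an observer exists, then (D) holds: apply \eqref{observer} to both trajectories with $y_k=h(x_k)$.

Conversely, assume (D) and set
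$$J_n(x)=1+\inf\Big\{\theta^n|x_0|+\sum_{k<n}\theta^{n-1-k}\big(|w_k|+|Y_k-h(x_k)|\big)\ :\ x_n=x\Big\}.$$
This function is continuous in $(x,Y_0,\dots,Y_{n-1})$. For every sequence of observations it satisfies
\begin{gather}
J_n\ge1,\qquad |J_n(x)-J_n(x')|\le|x-x'|,\label{J1}\\
J_{n+1}(x')^2\le\theta J_n(x)^2+C\big(1+|x'-f(x)|^2+|Y_n-h(x)|^2\big),\label{J2}\\
|x-x'|\le M\big(J_n(x)+J_n(x')\big).\label{J3}
\end{gather}
For \eqref{J1}, move the last point of a trajectory. For \eqref{J2}, append $x'$ to a trajectory ending at $x$, and use $(\theta u+v)^2\le\theta u^2+v^2/(1-\theta)$. Inequality \eqref{J3} follows from (D) and the triangle inequality.

Let $z_n^\star$ be the first point of a fixed dense sequence at which $J_n\le2\inf J_n$. By \eqref{J3},
\begin{equation}\label{J4}
|x-z^\star_n|\le3M\,J_n(x)\qquad\text{for all }x,
\end{equation}
so $z^\star$ is an observer. Thus \emph{condition (D) holds if and only if an observer exists.} By \eqref{J2} and Lemma~\ref{lem-tame}, the sequence $J_n(X_n)^2$ is tame.

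\subsection{The anchored particle filter}

\begin{defi}
An \emph{anchor} is a process $(Z_n)$ such that $|X_n-Z_n|^2$ is tame, where $Z_n$ is a function of $Y_0,\dots,Y_{n-1}$ and of auxiliary random variables independent of $(X,Y)$.
\end{defi}

Every observer is an anchor. Given an anchor and $N\ge1$, set $\nu^N_0=\mu$. At each time $n$, draw $\xi^1_n,\dots,\xi^N_n$ independently from $\nu^N_n$, using fresh randomness, and put
\begin{equation}\label{algorithm}
\xi^0_n=Z_n,\qquad
\pi^N_n=\frac{\sum_{i=0}^Ng_n(\xi^i_n)\,\delta_{\xi^i_n}}{\sum_{i=0}^Ng_n(\xi^i_n)},\qquad
\nu^N_{n+1}=\pi^N_nq .
\end{equation}
To sample from $\nu^N_{n+1}$, a particle chooses a parent according to the weights and then moves with the kernel $q$. Omitting the index $i=0$ gives the classical bootstrap filter. The anchor is weighted like any other particle, and \eqref{algorithm} has no tuning parameter.

We let $\Ga_n$ be the $\sigma$-field generated by the auxiliary variables of the anchor and by the signal, the observations and the particles at times strictly less than $n$. Then $\nu^N_n$, $Z_n$ and $J_n$ are $\Ga_n$-measurable. It is convenient to let $N=\infty$ stand for the exact recursion started from $\mu$, so that $\pi^\infty_n=\pi^\mu_n$.

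\section{Statement of the main results}\label{sec-results}

Expectations are taken over the signal, the observations and the particles.

\subsection{Stability of detectable nonlinear filters}

\begin{theo}\label{th-stab}
Assume (R) and (D). There are $c,C>0$, depending only on $r_1,r_2,\kappa,\theta,M$, such that
$$\EE\,\|\pi^\mu_n-\pi_n\|_{\tv}\le Ce^{-cn}\qquad\text{for all }n\ge0 .$$
\end{theo}

No absolute continuity between $\mu$ and $\eta_0$ is required. By the Borel--Cantelli lemma, the convergence is also exponential almost surely.

\subsection{A uniform propagation of chaos theorem}

Let $\mathcal L$ be the set of measurable functions with $|\varphi(x)-\varphi(x')|\le1+|x-x'|$. It contains all indicator functions and all $1$-Lipschitz functions.

\begin{theo}\label{th-main}
Assume (R) and (D), and let $Z$ be any anchor. There are $c,C>0$ such that, for all $N\ge1$, $n\ge0$ and $\varphi\in\mathcal L$,
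\begin{equation}\label{main}
\EE\,|\pi^N_n(\varphi)-\pi_n(\varphi)|+\EE\,\|\nu^N_n-\eta_n\|_{\tv}\le\frac{C}{\sqrt N}+Ce^{-cn}\,1_{\mu\ne\eta_0}.
\end{equation}
The constants depend only on $r_1,r_2,\kappa,\theta,M$ and on the tameness constants of the anchor.
\end{theo}

\begin{cor}
Suppose in addition that $\mu=\eta_0$. Let $m_n$ be the mean of $\pi^N_n$, and let $\widehat X_n=\EE(X_n\,|\,Y_0,\dots,Y_n)$. For $1\le k\le N$,
$$\sup_{n\ge0}\EE\,|m_n-\widehat X_n|\le\frac{C}{\sqrt N},\qquad
\sup_{n\ge0}\EE\,\big\|\Law(\xi^1_n,\dots,\xi^k_n\,|\,Y)-\eta_n^{\otimes k}\big\|_{\tv}\le\frac{Ck}{\sqrt N}.$$
\end{cor}

The first bound is \eqref{main} for the coordinate functions. The second follows from $\|\nu^{\otimes k}-\eta^{\otimes k}\|_{\tv}\le k\|\nu-\eta\|_{\tv}$. The central limit theorem at time $0$ shows that the exponent $1/2$ in \eqref{main} is optimal.

\subsection{The filter without an anchor}

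\begin{theo}\label{th-classical}
Let $\pi^N_n$ now denote the classical bootstrap filter.
\begin{enumerate}
\item[(i)] Assume (R), that $V_n$ is centered Gaussian with covariance a fixed multiple of the identity, and that $|f(x)|\le\theta|x|+\kappa$ for some $\theta\in(0,1)$. If $h(x)=x$, or if $h$ is bounded, then \eqref{main} holds.
\item[(ii)] Consider a linear-Gaussian model satisfying (R) and (D), with $f(x)=Ax$. If $A$ has an eigenvalue of modulus larger than one, then $\EE|m_n-\widehat X_n|\to\infty$ as $n\to\infty$, for every $N$.
\item[(iii)] There is a model with a geometrically ergodic scalar signal, Lipschitz maps $f,h$, standard Gaussian noises and $\mu=\eta_0$, and there is an indicator function $\varphi$, such that
$$\limsup_{N\to\infty}\ \sup_{T\ge1}\ \frac1T\sum_{n<T}\EE\,|\pi^N_n(\varphi)-\pi_n(\varphi)|\ge\frac14 .$$
This model satisfies (R) and (D), and $Z_n=0$ is an anchor.
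\end{enumerate}
\end{theo}

The hypotheses of (i) with $h(x)=x$ are the nonlinear counterparts of the two hypotheses of \cite{DT}. Item (ii) is a discrete-time version of an observation in \cite{BD}, included for comparison. Item (iii) shows that geometric ergodicity cannot replace the tightness hypothesis of \cite{vH}. In that model, one particle kept at the origin restores the uniform rate $N^{-1/2}$.

\section{Some comments on the regularity conditions}\label{sec-examples}

\subsection{Stable and partially observed signals}

Each example below has an explicit observer, so (D) holds.

\medskip
\noindent\emph{Stable signals.} Suppose that $v(f(x))\le\theta v(x)+C$ with $\theta<1$, where $v$ is subadditive and $c|x|\le v(x)\le C|x|$. Then $v(x_{n+1})\le\theta v(x_n)+C(1+|w_n|)$. Hence $z_n=0$ is an observer, whatever the sensor.

\medskip
\noindent\emph{Detectable linear part.} Suppose that, up to bounded terms of any size, $h(x)=Bx$ and $f(x)=Ax+b(Bx)$ with $b$ Lipschitz. Suppose also that $A-KB$ has spectral radius less than one for some gain $K$. Set
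$$z_{n+1}=Az_n+b(y_n)+K(y_n-Bz_n).$$
Then $x_{n+1}-z_{n+1}=(A-KB)(x_n-z_n)+O(1+|w_n|+|y_n-h(x_n)|)$, so $z$ is an observer. For linear-Gaussian models, (D) is therefore implied by classical detectability. The converse also holds, because the Kalman error covariance of an undetectable model with nondegenerate noise is unbounded.

\medskip
\noindent\emph{Contraction of the unobserved part.} Suppose that $h(x)=Bx$ and that $(Id-KB)f$ is a strict contraction for some $K$. This is the usual accuracy condition for the 3DVAR filter \cite{LSZ}. Set $\hat z_n=z_n+K(y_n-Bz_n)$ and $z_{n+1}=f(\hat z_n)$. Then
$$|x_n-\hat z_n|\le\theta|x_{n-1}-\hat z_{n-1}|+C(|w_{n-1}|+|y_n-Bx_n|),$$
so $z$ is an observer.

\subsection{Full observation sensors}

If $h(x)=x$, then $z_{n+1}=f(y_n)$ is an observer for every $f$ allowed by (R), however unstable. One can also use an EnKF of any fixed size with additive inflation, as in \cite{KLS}. For standard Gaussian noises its members evolve by
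$$Z^j_{n+1}=f\big(Z^j_n+K_n(Y_n+V^j_n-Z^j_n)\big)+W^j_n,\qquad K_n=Id-\big((1+\alpha)Id+p_n\big)^{-1}.$$
Here $Z_0^j\sim\mu$, the matrix $p_n$ is the sample covariance, and $V^j_n,W^j_n$ are independent copies of the noises. We have $\|K_n\|\le1$ and $\|Id-K_n\|\le(1+\alpha)^{-1}$. Therefore
$$|Z^j_{n+1}-X_{n+1}|\le\frac{\kappa}{1+\alpha}|Z^j_n-X_n|+C\big(1+|V_n|+|V^j_n|+|W_n|+|W^j_n|\big).$$
For $\alpha\ge\kappa$, Lemma~\ref{lem-tame} shows that each member is an anchor, and so is the sample mean.

\section{Uniform moment estimates}\label{sec-moments}

Assume (R) and (D). For $0<\delta\le1/(2\kappa)$ we set $\Phi_n=\exp(\delta J_n^2)$. We say that a filter \emph{tracks the signal} if, for some such $\delta$,
\begin{equation}\label{track}
\log\nu^N_n(\Phi_n)+\log\pi^N_n(\Phi_n)\quad\text{is a tame sequence.}
\end{equation}

\begin{prop}\label{prop-track}
The anchored filter tracks the signal, uniformly in $1\le N\le\infty$.
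\end{prop}

\begin{proof}
Let $Q_n\varphi(x)=g_n(x)\int q(x,x')\varphi(x')\,dx'$, and introduce the tame sequence
$$\chi_n=J_n(X_n)^2+|W_n|^2+|V_n|^2+|X_n-Z_n|^2\ge1 .$$
For $N=\infty$ we take $Z=z^\star$.

\emph{Step 1: two Lyapunov functions.} By \eqref{J2} and the upper bounds in (R), for $\delta$ small enough,
\begin{equation}\label{upper}
Q_n\Phi_{n+1}\le C\,\Phi_n^\theta .
\end{equation}
If $|x'-X_{n+1}|\le1$, then (R) and \eqref{J3} give
$$|x'-f(x)|+|Y_n-h(x)|\le1+|W_n|+|V_n|+\kappa(1+|x-X_n|)\le CJ_n(x)+C\sqrt{\chi_n}.$$
Hence there is a constant $\gamma>0$ such that, with $\Psi_n=\exp(-\gamma J_n^2)$,
\begin{equation}\label{pointwise}
g_n(x)\,q(x,x')\ge e^{-C\chi_n}\Psi_n(x)\qquad\text{whenever }|x'-X_{n+1}|\le1 .
\end{equation}
For these $x'$ we also have $J_{n+1}(x')^2\le C\chi_n$, by \eqref{J2} with $x=X_n$. Integrating over $x'$ gives
\begin{equation}\label{lower}
Q_n\Psi_{n+1}\ge e^{-C\chi_n}\Psi_n .
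\end{equation}

Put $a=(\theta\delta+\gamma)/(\delta+\gamma)<1$, so that $\Phi_n^\theta=\Phi_n^a\Psi_n^{1-a}$. Let $\sigma_n=\sum_{i=0}^N\delta_{\xi^i_n}$, with $\sigma_n=\nu^\infty_n$ if $N=\infty$, and let
$$\rho_n=\nu^N_n(\Phi_n)/\nu^N_n(\Psi_n)\ge1 .$$
The measure $\nu^N_{n+1}$ is proportional to $\sigma_nQ_n$, and the normalizing constant cancels in $\rho_{n+1}$. By \eqref{upper}, \eqref{lower} and H\"older's inequality,
\begin{equation}\label{ratio}
\rho_{n+1}\le e^{C\chi_n}\big(\sigma_n(\Phi_n)/\sigma_n(\Psi_n)\big)^a .
\end{equation}

\emph{Step 2: sampling.} This is the only step that needs the anchor. Let $N<\infty$. By \eqref{J1} we have $J_n(Z_n)^2\le2\chi_n$. Since $\Psi_n\le1\le\Phi_n$,
$$\frac{\sigma_n(\Phi_n)}{\sigma_n(\Psi_n)}\le\frac{\Phi_n(Z_n)}{\Psi_n(Z_n)}\,\hat\rho_n\le e^{C\chi_n}\hat\rho_n,
\qquad \hat\rho_n:=\frac{1+\sum_{i=1}^N\Phi_n(\xi^i_n)}{1+\sum_{i=1}^N\Psi_n(\xi^i_n)}.$$
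Let $p=\nu^N_n(\Psi_n)$ and $S=\sum_{i=2}^N\Psi_n(\xi^i_n)$. The inequality $t^u\le1-u+ut$ for $t,u\in[0,1]$ yields
$$\EE\Big(\frac1{1+S}\,\Big|\,\Ga_n\Big)=\int_0^1\EE(t^S\,|\,\Ga_n)\,dt\le\int_0^1(1-p+pt)^{N-1}dt\le\frac1{Np}.$$
Given $\Ga_n$, the particle $\xi^1_n$ is independent of $S$. By symmetry,
$$\EE(\hat\rho_n\,|\,\Ga_n)\le1+N\,\nu^N_n(\Phi_n)\,\frac1{Np}\le2\rho_n .$$
So $\zeta_n=\log^+(\hat\rho_n/\rho_n)$ satisfies $\EE(e^{\zeta_n}|\Ga_n)\le3$, and it is tame. We have shown that
\begin{equation}\label{sample}
\sigma_n(\Phi_n)/\sigma_n(\Psi_n)\le e^{C\chi_n+\zeta_n}\rho_n .
\end{equation}
For $N=\infty$ this holds with $\zeta_n=0$.

\emph{Step 3: conclusion.} By \eqref{ratio} and \eqref{sample},
$$\log\rho_{n+1}\le a\log\rho_n+\zeta_n+C\chi_n .$$
Since $\rho_0\le C$, the sequence $\log\rho_n$ is tame. Now $\nu^N_n(\Phi_n)\le\rho_n$. Moreover $e^{-C\chi_n}\Psi_n\le g_n\le\kappa$ by \eqref{pointwise}, so \eqref{sample} gives $\pi^N_n(\Phi_n)\le e^{C\chi_n+\zeta_n}\rho_n$. This proves \eqref{track}.
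\end{proof}

\section{Quantitative properties of well-specified filters}\label{sec-well}

Fix $\delta,R>0$ and $p\ge1$. Fix a starting time $k_0$, the values of the earlier observations, and a law $\nu$ with
\begin{equation}\label{prior}
\nu(\Phi_{k_0})\le e^R .
\end{equation}
Under $\PP_\nu$, the signal is restarted at time $k_0$ from the law $\nu$, and the particles are restarted from the same law. We only use \eqref{J1}--\eqref{J4}, which hold for all observation sequences, so we may renumber time and take $k_0=0$.

In this section $\eta_k$ and $\pi_k$ denote the predictor and the filter of the restarted model, and $Y=(Y_0,\dots,Y_n)$. Constants may depend on $\delta,R,p$, but not on $\nu$ or on the fixed past. By \eqref{J2} and \eqref{prior}, the sequence $J_k(X_k)^2$ is tame under $\PP_\nu$.

A test function is \emph{admissible} if it is a measurable function of $x$ and of the observations up to time $n$, with $|\varphi|\le J_n^p$. For $k\le n$ we put
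$$\pi^x_{k,n}(\varphi)=\frac{Q_k\cdots Q_{n-1}(g_n\varphi)(x)}{Q_k\cdots Q_{n-1}(g_n)(x)}.$$
This is the law of $X_n$ given $X_k=x$ and $Y$. It does not depend on $\nu$.

\subsection{Conditional mixing}

\begin{lem}\label{lem-mix}
For admissible $\varphi$ and $k\le n$, let $d_k(x)=\pi^x_{k,n}(\varphi)-\pi_n(\varphi)$. Then
$$\EE_\nu\,d_k(X_k)^4\le Ce^{-c(n-k)}.$$
\end{lem}

\begin{proof}
Let $t_k=\|\pi^{X_k}_{k,n}-\pi_n\|_{\tv}\le1$. The Cauchy--Schwarz inequality gives
$$d_k(X_k)^2\le2t_k\,\big(\pi^{X_k}_{k,n}(J_n^{2p})+\pi_n(J_n^{2p})\big).$$
Both terms in the parentheses are conditional expectations of $J_n(X_n)^{2p}$, so they have bounded moments. It suffices to prove $\EE_\nu t_k\le Ce^{-c(n-k)}$.

Let $X'$ be a copy of $(X_0,\dots,X_n)$ that is conditionally independent of it given $Y$. Then $(X',Y)$ has the same law as $(X,Y)$, and
$$\EE_\nu(t_k\,|\,Y)=\big\|\Law(X_k,X_n\,|\,Y)-\Law(X_k,X'_n\,|\,Y)\big\|_{\tv}.$$
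Take independent fair signs $\epsilon_k,\dots,\epsilon_n$. Let $O_j=(X_j,X'_j)$ if $\epsilon_j=1$, and $O_j=(X'_j,X_j)$ otherwise.

We compute the law of the signs given $Y$ and $O=(O_k,\dots,O_n)$. Use the reference measure $\eta_k\otimes\eta_k$ at time $k$ and Lebesgue measure afterwards. It is invariant under each exchange $x_j\leftrightarrow x'_j$. Given $Y$, the pair of paths has a density proportional to
$$\prod_{j=k}^ng_j(x_j)g_j(x'_j)\ \prod_{j=k}^{n-1}q(x_j,x_{j+1})\,q(x'_j,x'_{j+1}).$$
For fixed $O$, the first product does not depend on the signs, and the $j$-th factor of the second depends only on $\epsilon_j\epsilon_{j+1}$. So, given $(Y,O)$, the variables $\epsilon_k$ and $\epsilon_j\epsilon_{j+1}$, $k\le j<n$, are independent, $\epsilon_k$ is uniform, and
$$\big|\EE_\nu(\epsilon_j\epsilon_{j+1}\,|\,Y,O)\big|=\tanh\frac{|L_j|}2,\qquad
L_j:=\log\frac{q(X_j,X'_{j+1})\,q(X'_j,X_{j+1})}{q(X_j,X_{j+1})\,q(X'_j,X'_{j+1})}.$$
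The pair $(X_k,X_n)$ is a function of $O$ and $(\epsilon_k,\epsilon_n)$. The pair $(X_k,X'_n)$ is the same function of $O$ and $(\epsilon_k,-\epsilon_n)$. The conditional laws of these two pairs of signs are at total variation distance $|\EE_\nu(\epsilon_k\epsilon_n|Y,O)|$. Therefore
$$\EE_\nu t_k\le\EE_\nu\prod_{j=k}^{n-1}\tanh\frac{|L_j|}2 .$$

By (R) and \eqref{J3},
$$|L_j|\le C\big(J_j(X_j)^2+|W_j|^2+J_j(X'_j)^2+|W'_j|^2\big).$$
The primed terms have the same joint law as the unprimed ones, so Lemma~\ref{lem-tame}(i) and (iv) apply. With probability at least $1-e^{-(n-k)}$ we have $\sum_j|L_j|\le C(n-k)$. On this event at least half of the factors are at most $\tanh C<1$.
\end{proof}

\subsection{A bound on the influence of future observations}

Later observations amplify a sampling error made at time $k$ by the factor
$$\beta_{k,n}=\frac{d\,\Law(X_k\,|\,Y_0,\dots,Y_n)}{d\eta_k}.$$
The classical mixing conditions bound this density uniformly. We replace them by an averaged bound, which is a data processing inequality of the kind satisfied by Sibson's information \cite{Si}.

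\begin{lem}\label{lem-info}
For all $k\le n$ we have $\EE_\nu\,\|\beta_{k,n}\|_{L^3(\eta_k)}^{4/3}\le C$.
\end{lem}

\begin{proof}
Let $\Theta=(Y_k,X_{k+1})$. Given $Y_0,\dots,Y_{k-1}$, its density is
$$\varrho(y,x')=\int\eta_k(dx)\,g(x,y)\,q(x,x').$$
Given $\Theta$ and $Y_0,\dots,Y_{k-1}$, the state $X_k$ is independent of the later observations, and its density with respect to $\eta_k$ is
$$b(x)=g(x,Y_k)\,q(x,X_{k+1})/\varrho(\Theta)\le\kappa^2/\varrho(\Theta).$$
Thus $\beta_{k,n}=\EE_\nu(b\,|\,Y)$. Since $\eta_k(b)=1$, we have $\eta_k(b^3)\le\kappa^4\varrho(\Theta)^{-2}$. Jensen's inequality gives
$$\EE_\nu\|\beta_{k,n}\|_{L^3(\eta_k)}^{4/3}\le\EE_\nu\,\eta_k(b^3)^{4/9}\le C\,\EE_\nu\,\varrho(\Theta)^{-8/9}=C\,\EE_\nu\int\varrho(u)^{1/9}du .$$
Let $\omega(u)=\big(1+|u-(h(z_k^\star),f(z_k^\star))|\big)^{r_1+r_2+1}$. Young's inequality gives $\varrho^{1/9}\le\varrho\,\omega^8+\omega^{-1}$. The right-hand side above is therefore at most $C\,\EE_\nu\,\omega(\Theta)^8+C$, which is bounded by (R) and \eqref{J4}.
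\end{proof}

\subsection{Particle fluctuations}

\begin{lem}\label{lem-fluct}
Consider the classical filter, or the filter \eqref{algorithm} in which each $Z_k$ is an arbitrary function of the observations before time $k$. Let $n+1\le N$, and let $\varphi$ be admissible with $|\varphi|\le\ell$. Then
$$\EE_\nu\,|\pi^N_n(\varphi)-\pi_n(\varphi)|\le CN^{-1/2}+C\ell\,(n+1)^2N^{-2/3}.$$
\end{lem}

\begin{proof}
We use a stopped form of the martingale decomposition of unnormalized particle measures \cite{DM}. Put $\bar g_k=g_k/\eta_k(g_k)$ and $\bar Q_k=Q_k/\eta_k(g_k)$, so that $\eta_k\bar Q_k=\eta_{k+1}$. Call a particle \emph{free} if neither it nor any of its ancestors since the restart has index $0$. Set $\Lambda_0=1$ and
$$\Lambda_{k+1}=\frac{\Lambda_k}N\sum_i\bar g_k(\xi^i_k),\qquad
\Gamma_k=\frac{\Lambda_k}N\sum_{i\ \mathrm{free}}\delta_{\xi^i_k},\qquad
\Lambda^\circ_{k+1}=\Gamma_k(\bar g_k)\le\Lambda_{k+1}.$$

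\emph{Step 1: a variance bound given the observations.} Condition on $Y$ and on the particles and their genealogy before time $k$. Then $\Lambda_k$ is known, and $\Gamma_k(u)$ is a sum of $N$ independent, identically distributed terms. Its mean is $\Gamma_{k-1}\bar Q_{k-1}(u)$, and its variance is at most
$$\frac{\Lambda_k}N\,\Gamma_{k-1}\bar Q_{k-1}(u^2).$$
For $k=0$, read $\nu$ in place of $\Gamma_{-1}\bar Q_{-1}$. In particular $\EE_\nu(\Gamma_k\,|\,Y)=\eta_k$.

Fix $j\le n$ and a bounded function $\psi$, which may depend on $Y$. Set
$$u_k(x)=\bar Q_k\cdots\bar Q_{j-1}(\bar g_j\psi)(x)=\beta_{k,j}(x)\,\pi^x_{k,j}(\psi).$$
Given $Y$, the sequence $(\Gamma_k(u_k))_{k\le j}$ is a martingale with mean $\pi_j(\psi)$. Multiply its $k$-th increment by the predictable factor $1_{\Lambda_k\le2}$. This changes nothing on the event $\Omega_j=\{\Lambda_0,\dots,\Lambda_j\le2\}$. Hence
\begin{equation}\label{variance}
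\EE_\nu\Big(1_{\Omega_j}\big(\Gamma_j(\bar g_j\psi)-\pi_j(\psi)\big)^2\,\Big|\,Y\Big)\le\frac2N\sum_{k\le j}\eta_k(u_k^2).
\end{equation}

\emph{Step 2: the descendants of the anchor.} Given the earlier observations and the particles up to time $k$, the variable $Y_k$ has density $y\mapsto\eta_k(g(\cdot,y))$. So each $\bar g_k(\xi^i_k)$ has conditional mean one, and $\EE_\nu\Lambda_j\le(1+1/N)^j$. Step 1 gives $\EE_\nu\Lambda^\circ_j=1$. Therefore
\begin{equation}\label{descendants}
\EE_\nu(\Lambda_j-\Lambda^\circ_j)\le2(n+1)/N,\qquad1\le j\le n+1 .
\end{equation}

\emph{Step 3: the normalizing constants.} Let $\Omega$ be the event that $|\Lambda^\circ_j-1|\le\frac12$ and $\Lambda_j-\Lambda^\circ_j\le\frac12$ for all $1\le j\le n+1$. On $\Omega$ we have $\frac12\le\Lambda_j\le2$. If $j+1$ is the first index at which one of the two conditions fails, then $\Omega_j$ holds. By \eqref{variance} with $\psi=1$ and by \eqref{descendants},
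$$\PP_\nu(\Omega^c)\le\EE_\nu\Big[1\wedge\frac8N\sum_{k\le j\le n}\eta_k(\beta_{k,j}^2)\Big]+\frac{4(n+1)^2}N\le C(n+1)^2N^{-2/3}.$$
The last inequality uses $1\wedge\sum a_i\le\sum a_i^{2/3}$ and Lemma~\ref{lem-info}.

\emph{Step 4: conclusion.} Take $j=n$ and $\psi=\varphi-\pi_n(\varphi)$, so that $u_k=\beta_{k,n}d_k$. On $\Omega^c$ we use $|\pi^N_n(\psi)|\le2\ell$. On $\Omega$ we have
$$|\pi^N_n(\psi)|\le2\,|\Gamma_n(\bar g_n\psi)|+4\ell\,(\Lambda_{n+1}-\Lambda^\circ_{n+1}).$$
The last term is controlled by \eqref{descendants}. By \eqref{variance},
$$\EE_\nu\big(1_\Omega|\Gamma_n(\bar g_n\psi)|\big)\le\sqrt{2/N}\,\sum_{k\le n}\EE_\nu\,\eta_k(\beta_{k,n}^2d_k^2)^{1/2}.$$
Note that $\eta_k(\beta_{k,n}d_k^4)=\EE_\nu(d_k(X_k)^4\,|\,Y)$. The Cauchy--Schwarz and H\"older inequalities give
\begin{align*}
\EE_\nu\,\eta_k(\beta_{k,n}^2d_k^2)^{1/2}
&\le\EE_\nu\big[\eta_k(\beta_{k,n}^3)^{1/4}\,\eta_k(\beta_{k,n}d_k^4)^{1/4}\big]\\
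&\le\big(\EE_\nu\|\beta_{k,n}\|_{L^3(\eta_k)}\big)^{3/4}\big(\EE_\nu d_k(X_k)^4\big)^{1/4}.
\end{align*}
By Lemmas~\ref{lem-mix} and~\ref{lem-info} this is at most $Ce^{-c(n-k)}$, so the sum over $k$ is bounded.
\end{proof}

\section{Proof of Theorems~\ref{th-stab} and~\ref{th-main}}\label{sec-proof}

We return to the original model. Both theorems follow from the next statement and Proposition~\ref{prop-track}.

\begin{prop}\label{prop-main}
Assume (R) and (D). Suppose that the filter $\pi^N_n$, with or without an anchor, tracks the signal in the sense of \eqref{track}. For each $p\ge1$ there are $c,C>0$ such that, for $1\le N\le\infty$, $n\ge0$ and all admissible $\varphi$,
$$\EE\,|\pi^N_n(\varphi)-\pi_n(\varphi)|\le CN^{-1/2}+Ce^{-cn}\,1_{\mu\ne\eta_0}.$$
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} For each integer $l\ge1$, the function $t\mapsto(l+\log t)^l$ is concave on $[1,\infty)$. Hence $\pi^N_n(J_n^{2l})\le\delta^{-l}(l+\log\pi^N_n(\Phi_n))^l$. With \eqref{track} and the tameness of $J_n(X_n)^2$, this gives
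\begin{equation}\label{moments}
\EE\,\pi^N_n(J_n^{2l})+\EE\,\pi_n(J_n^{2l})\le C_l .
\end{equation}
In particular the error is bounded, and we may assume that $N$ is large. Put $\ell=N^{1/12}$. Clipping $\varphi$ to $[-\ell,\ell]$ changes it by at most $\ell^{-6}J_n^{7p}$, which costs $CN^{-1/2}$ by \eqref{moments}. So we may assume $|\varphi|\le\ell$. For $N=\infty$ nothing is clipped.

\emph{Step 2: a time at which the cloud is near the signal.} Let $n\ge2$ and
$$L=\lfloor N^{1/24}\wedge(n/2)\rfloor,\qquad k_1=n-2L+1,\qquad I=\{k_1,\dots,n-L\}.$$
The sequence $U_k=\log\nu^N_k(\Phi_k)+J_k(X_k)^2$ is tame. Choose $R$ as in Lemma~\ref{lem-tame}(iv), and let $\tau$ be the first $k\ge k_1$ with $U_k\le R$. Then
\begin{equation}\label{tail}
\PP(\tau\ge k_1+j)\le e^{-j}\qquad\text{for all }j\ge0 .
\end{equation}
By \eqref{moments} and the Cauchy--Schwarz inequality, the event $\{\tau\notin I\}$ contributes at most $Ce^{-L/2}$ to the error.

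\emph{Step 3: domination.} We claim that there is a constant $\varepsilon>0$ such that, for $k\ge1$, the density of $\nu^N_k$ satisfies
\begin{equation}\label{minorization}
\nu^N_k(\Phi_k)\le e^R\ \text{ and }\ J_k(x)^2\le R\quad\Longrightarrow\quad\nu^N_k(x)\ge\varepsilon .
\end{equation}
By Markov's inequality and \eqref{J3}, the measure $\nu^N_k$ gives mass at least $3/4$ to a ball of fixed radius $R_1$ centered at $x$. By (R), each $q(x_0,\cdot)$ gives mass at least $3/4$ to a ball of fixed radius $R_2$ centered at $f(x_0)$. Since $\nu^N_k=\pi^N_{k-1}q$, it follows that
$$\pi^N_{k-1}\big(|f(\cdot)-x|\le R_1+R_2\big)\ge1/2 .$$
The lower bound on $q$ now gives \eqref{minorization}.

Fix $k\in I$. The event $B_k=\{\tau\ge k,\ \nu^N_k(\Phi_k)\le e^R\}$ belongs to $\Ga_k$, and
$$\{\tau=k\}\subset B_k\cap\{J_k(X_k)^2\le R\}.$$
Given $\Ga_k$, the true future differs from the restarted model $\PP_{\nu^N_k}$ in one respect only: $X_k$ has density $q(X_{k-1},\cdot)\le\kappa$ instead of $\nu^N_k$. By \eqref{minorization},
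$$\EE\Big(1_{\tau=k}\,\big|\pi^N_n(\varphi)-\pi^{X_k}_{k,n}(\varphi)\big|\Big)
\le\frac\kappa\varepsilon\,\EE\Big(1_{B_k}\,\EE_{\nu^N_k}\big|\pi^N_n(\varphi)-\pi^{X_k}_{k,n}(\varphi)\big|\Big).$$
On $B_k$ condition \eqref{prior} holds. Insert the exact filter of the restarted model in the inner expectation, and apply Lemmas~\ref{lem-mix} and~\ref{lem-fluct}. The inner expectation is at most
$$Ce^{-c(n-k)}+CN^{-1/2}+C\ell L^2N^{-2/3}\le C\big(e^{-cL}+N^{-1/2}\big).$$
For $N=\infty$, the measure $\pi^N_n$ is itself that exact filter, and only Lemma~\ref{lem-mix} is needed. By \eqref{tail} we have $\sum_{k\in I}\PP(B_k)\le2$.

\emph{Step 4: conclusion.} Lemma~\ref{lem-mix}, applied to the original model, gives
$$\sum_{k\in I}\EE\,\big|\pi^{X_k}_{k,n}(\varphi)-\pi_n(\varphi)\big|\le Ce^{-cL}.$$
Together with Steps 2 and 3, this proves
$$\EE\,|\pi^N_n(\varphi)-\pi_n(\varphi)|\le C\big(N^{-1/2}+e^{-cL}\big)\le C\big(N^{-1/2}+e^{-cn/2}\big).$$
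For $n\le1$ the last bound follows from \eqref{moments}.

Finally, suppose that $\mu=\eta_0$ and $N<\infty$. If $n\le N^{1/24}$, Lemma~\ref{lem-fluct} applies from time $0$ and gives $CN^{-1/2}$. If $n>N^{1/24}$, then $e^{-cn/2}\le CN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-stab}]
Take $N=\infty$. For $n\ge1$ both filters have densities. Let $\varphi$ be the indicator of the set where the density of $\pi^\mu_n$ exceeds that of $\pi_n$. This function is admissible, and $\pi^\mu_n(\varphi)-\pi_n(\varphi)$ is the total variation distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
If $\varphi\in\mathcal L$, then $|\varphi-\varphi(z_n^\star)|\le(1+3M)J_n$ by \eqref{J4}. This gives the bound on the first term of \eqref{main}.

For the second term, let $u\in\RR^{r_1}$ and set
$$\varphi_u(x)=(1+|u|)^{r_1+1}\,q\big(x,f(z^\star_n)+u\big).$$
We have $|u|\le|f(z_n^\star)+u-f(x)|+CJ_n(x)$, so (R) gives $\varphi_u\le CJ_n^{r_1+1}$ uniformly in $u$. Moreover,
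$$2\,\|\nu^N_{n+1}-\eta_{n+1}\|_{\tv}=\int\frac{|\pi^N_n(\varphi_u)-\pi_n(\varphi_u)|}{(1+|u|)^{r_1+1}}\,du .$$
Take expectations and apply Proposition~\ref{prop-main}.
\end{proof}

\section{Proof of Theorem~\ref{th-classical}}\label{sec-classical}

\subsection{Isotropic and bounded sensors}

Under the hypotheses of (i), condition (D) holds, and $|X_n|^2$ and $|Y_n|^2$ are tame. By Section~\ref{sec-proof}, it suffices to check \eqref{track}. Write $E_t(x)=e^{t|x|^2}$, $b=\sqrt\theta$ and $\sigma_n=N^{-1}\sum_{i=1}^N\delta_{\xi^i_n}$. For small $t>0$, (R) and Jensen's inequality give
$$\nu^N_{n+1}(E_t)\le C\,\pi^N_n(E_{\theta t})\le C\,\pi^N_n(E_{bt})^b .$$
We claim that
$$\pi^N_n(E_{bt})\le e^{C(1+|Y_n|^2)}\,\sigma_n(E_t).$$
If $h$ is bounded, this holds because the ratio of two weights is at most $e^{C(1+|Y_n|)}$. If $h(x)=x$, the weight is a decreasing function of $|x-Y_n|$. As in the tightness argument of \cite{vH}, Chebyshev's covariance inequality then gives $\pi^N_n(\psi)\le\sigma_n(\psi)$ for $\psi(x)=\exp(\sqrt b\,t|x-Y_n|^2)$. The claim follows from
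$$e^{-C|Y_n|^2}E_{bt}\le\psi\le e^{C|Y_n|^2}E_t .$$

Next, $\zeta_n=\log^+\big(\sigma_n(E_t)/\nu^N_n(E_t)\big)$ satisfies $\EE(e^{\zeta_n}|\Ga_n)\le2$. By Lemma~\ref{lem-tame}, the sequences $\log\nu^N_n(E_t)$ and $\log\pi^N_n(E_{bt})$ are tame. Since $J_n(x)\le|x|+|X_n|+J_n(X_n)$, we obtain \eqref{track} with $\delta=bt/2$. \qed

\subsection{Unstable linear signals}

Let $u$ be a complex unit vector with $u^*A=\lambda u^*$ and $|\lambda|>1$. Let $W^i_k$ be the noise used to produce $\xi^i_{k+1}$. The variable
$$S=\sum_{k\ge1}|\lambda|^{-k}\big(|W_k|+\max_i|W^i_k|\big)$$
is finite almost surely and independent of $(X_1,\xi_1)$. Since $W_0$ is nondegenerate, with positive probability $\mathrm{Re}\,u^*(\xi^i_1-X_1)\ge S+1$ for all $i$. On this event, following the ancestral line of each particle gives
$$\mathrm{Re}\,\big[\lambda^{1-n}u^*(\xi^i_n-X_n)\big]\ge1\qquad\text{for all }i\text{ and all }n\ge1 .$$
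Hence $|m_n-X_n|\ge|\lambda|^{n-1}$ on this event. On the other hand, $\EE|\widehat X_n-X_n|$ is bounded by \eqref{J4}. This proves (ii). \qed

\subsection{A stable signal for which uniform convergence fails}

In the model below, an outlying observation sends the whole cloud to a region where selection pushes it uphill against the drift. The cloud climbs far higher than the signal is likely to go, and it stays there much longer than the waiting time for the outlier.

\medskip
\noindent\emph{The model.} Let $m=100$. Define a continuous function $F:\RR\to[0,5m]$ by
$$F=0\ \text{ on }(-\infty,-4]\cup[-\tfrac12,1]\cup[7m,\infty),\qquad F=m\ \text{ on }[-3,-1],$$
by $F(u)=\min(u-1,5m)$ on $[1,6m]$, and by linear interpolation elsewhere.

Let $e_1,e_2$ be the standard basis of $\RR^2$. Let $e(u)$ be a Lipschitz family of unit vectors with nonnegative coordinates, equal to $e_1$ for $u\le2m$ and to $e_2$ for $u\ge3m$. Set
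$$H(u)=-4\,(1-|u+2|)_+\,e_2\ \text{ for }u\le1,\qquad H(u)=(7m-u)_+\,e(u)\ \text{ for }u\ge m/2,$$
with linear interpolation on $[1,m/2]$. Both $F$ and $H$ are Lipschitz and supported in $\frac12\le|u|\le7m$.

Choose scales $\Delta_j\ge1$ with $\Delta_{j+1}\ge20m\Delta_j$ and $\Delta_{j+1}/\Delta_j\to\infty$, and put
$$f(x)=\sum_j\Delta_jF(x/\Delta_j),\qquad h(x)=\sum_j\Delta_jH(x/\Delta_j).$$
The summands have disjoint supports, so $f$ and $h$ are Lipschitz. The variables $X_0,W_n,V_n$ are standard Gaussian.

We have $0\le f(x)\le(1-\frac1{7m})x$ for $x\ge0$, and $0\le f(x)\le2m|x|$ for $x\le0$. The subadditive function $v(x)=x_++4mx_-$ therefore satisfies $v(f(x))\le(1-\frac1{7m})v(x)$. By Section~\ref{sec-examples}, (D) holds and $Z_n=0$ is an anchor. Since $q$ is positive and continuous, the same inequality shows that the signal is geometrically ergodic.

Choose $R$ with $\sup_n\PP(|X_n|>R)\le1/10$, and let $\varphi=1_{[-R,R]}$. We take
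$$\Delta=\Delta_j,\qquad N=\lceil e^{3\Delta^2}\rceil,\qquad T=\lceil e^{10\Delta^2}\rceil,$$
and let $j\to\infty$. In the rescaled variable $u=x/\Delta$, the maps $f/\Delta$ and $h/\Delta$ equal $F$ and $H$ on $\frac12\le|u|\le10m$. They are uniformly $o(1)$ on $|u|\le\frac12$.

\medskip
\noindent\emph{Step 1: a likely event.} Let $\Omega$ be the event that the following hold up to time $2T$.
\begin{enumerate}
\item All initial states and all noises of the signal, the observations and the particles have norm at most $7\Delta$.
\item At each time, at least one particle noise exceeds $2\Delta$.
\item No particle whose weight is less than $e^{-40\Delta^2}$ times the largest weight is chosen as a parent.
\item The signal satisfies $X_n\le2m\Delta$.
\end{enumerate}
The first three conditions fail with probabilities at most $CNTe^{-49\Delta^2/2}$, $CT\exp(-e^{\Delta^2/2})$ and $CN^2Te^{-40\Delta^2}$.

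Under the first condition, all rescaled positions remain in $[-7,5m+7]$, and $u_n=X_n/\Delta$ satisfies
$$u_{n+1}\le\max(m,u_n-1)+W_n/\Delta .$$
So $u_n>2m$ forces the last $k$ noises to have a sum larger than $(m-1+k)\Delta$, for some $k\ge1$. Here $X_0$ counts as a noise. This has probability at most
$$\sum_{k\ge1}e^{-(m-1+k)^2\Delta^2/(2k)}\le\sum_{k\ge1}e^{-(m-1+k/2)\Delta^2}\le Ce^{-99\Delta^2}.$$
Altogether, $\PP(\Omega^c)\le e^{-10\Delta^2}$ for large $j$. On $\Omega$, the second coordinate of $Y_n/\Delta$ is at most $8$, because the second coordinate of $H$ is nonpositive on $(-\infty,2m]$.

\medskip
\noindent\emph{Step 2: climbing and trapping.} Say that the cloud has level at least $l$ at time $n$ if the parent $x$ of every particle $\xi^i_n$ satisfies $l\le f(x)/\Delta\le5m$. Work on $\Omega$, with $n<2T$. Suppose that the cloud has level at least $l\in[m,5m]$ at time $n$, and that
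$$|Y_n|\le\Delta/(2m)\qquad\text{or}\qquad l=5m .$$
We claim that it has level at least $\min(l+\frac12,5m)$ at time $n+1$.

Indeed, the rescaled particles lie in $[l-7,5m+7]\subset[m/2,6m]$, and the largest one, $u'$, is at least $l+2$. Let $u\le u'-\frac12$ be another particle, and let $y=Y_n/\Delta$. If $|y|\le1/(2m)$, then
$$|y-H(u)|^2-|y-H(u')|^2\ge(u'-u)(14m-u-u')-28m|y|\ge m-14 .$$
If $l=5m$, then $e(u)=e(u')=e_2$, and the same difference equals
$$(u'-u)(14m-u-u'-2y_2)\ge m-8 .$$
In both cases the weight of $u$ is at most $e^{-43\Delta^2}$ times that of $u'$, so $u$ is not chosen as a parent. All parents therefore lie in $[l+\frac32,6m]$, which proves the claim.

\medskip
\noindent\emph{Step 3: entering the trap.} Let $A_n=\{|X_n|\le R,\ \pi^N_n(\varphi)\ge\frac12\}$. Let $B_n$ be the event that $A_n$ and the following four conditions hold.
\begin{enumerate}
\item[(a)] Some particle at time $n+1$ is within distance $1$ of $-2\Delta$.
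\item[(b)] We have $|h(X_{n+1})|\le\sqrt\Delta$, and $|Y_k|\le\Delta/(2m)$ for $n+2\le k\le n+8m+1$.
\item[(c)] We have $|Y_{n+1}+4\Delta e_2|\le1$.
\item[(d)] No particle of time $n+1$ with rescaled position in $[-10m,10m]\setminus[-3,-1]$ is chosen as a parent.
\end{enumerate}
Condition on $\Ga_{n+1}$, on the event $A_n$. Each new particle satisfies (a) with probability at least $e^{-2\Delta^2-O(\Delta)}$, independently of the others. So (a) has probability $1-o(1)$. The same is true of (b), which involves a fixed number of steps of a signal started in $[-R,R]$.

The noise $V_{n+1}$ is independent of the variables involved in (a) and (b). Given them, (c) has probability at least $e^{-8\Delta^2-o(\Delta^2)}$. Under (a) and (c), the particle in (a) satisfies $|Y_{n+1}-h|\le5$, while those described in (d) satisfy $|Y_{n+1}-h|\ge4\Delta-o(\Delta)$. So (d) fails with conditional probability at most $N^2e^{-8\Delta^2+o(\Delta^2)}=o(1)$. For large $j$ we obtain
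$$\PP(B_n)\ge e^{-9\Delta^2}\,\PP(A_n)\qquad\text{for all }n .$$

\medskip
\noindent\emph{Step 4: conclusion.} Let $n<T$. On $B_n\cap\Omega$ the cloud has level at least $m$ at time $n+2$. By Step 2 it reaches level $5m$ by time $n+8m+2$, and stays there up to time $2T$. In particular $A_k$ fails for $n+8m+2\le k<T$. Thus $\sum_{n<T}1_{B_n\cap\Omega}\le8m+2$, and
$$\frac1T\sum_{n<T}\PP(A_n)\le e^{9\Delta^2}\Big(\frac{8m+2}T+\PP(\Omega^c)\Big)\longrightarrow0 .$$
Finally, $\EE\,\pi^N_n(\varphi)\le\frac12+\frac1{10}+\PP(A_n)$, whereas $\EE\,\pi_n(\varphi)\ge\frac9{10}$. The time-averaged error is therefore at least $\frac3{10}-o(1)$. This proves (iii). \qed

\section{Conclusion}\label{sec-conclusion}

Under condition (R), the existence of an observer implies that the optimal filter is exponentially stable. It also implies that this filter can be computed at the Monte Carlo rate for all times, by adding the observer to the bootstrap filter as one more particle. Stability of the signal is thus not necessary for uniform particle approximation. For the classical bootstrap filter it is not sufficient either.

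The results have limits. The errors are averaged over the observations. The constants are not explicit and deteriorate with the dimension, so the anchor removes the dependence on time but not the curse of dimensionality.

Several problems remain open. The first is to allow continuous-time observations and degenerate signal noise. The second is to obtain constants that depend only on the number of unstable and observed directions. The third is to decide whether the classical bootstrap filter converges uniformly for every stable, partially observed linear-Gaussian model.

\end{document}
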